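\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\ER}{\mathrm{ER}}

\begin{document}

\begin{center}
{\bf\LARGE One Lottery or Many: Tight Worst-Case Bounds\\[3pt] on Efficiency and Envy in School Choice}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
School districts commonly ration seats with a single lottery, which amounts to running random serial dictatorship. Its outcome is Pareto efficient once the lottery is drawn, but may not be before the draw: another random assignment can multiply the expected utility of every student by a factor of order $\log n$, where $n$ is the number of students. This factor was recently shown to be the worst case for the probabilistic serial mechanism. To our knowledge, the same question has remained open for random serial dictatorship. In this work, we answer it. When every school has at least $q$ seats, the worst-case loss of the single lottery is $\ln(n/q)-\ln\ln(n/q)+O(1)$, both in Pareto efficiency and in Nash welfare. No mechanism that uses only rankings and treats equals equally improves on this by more than an additive $4.5$. The guarantee extends to matroid constraints. We also analyze the main alternative design, in which each school draws its own lottery. Whereas envy under the single lottery is known to be bounded by a factor of $\sqrt2$, we show that its worst case under independent lotteries is $(1-o(1))\,n/2$.
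\end{abstract}

\section{Introduction}

When a school has more applicants than seats and no reason to favor one over another, the seats are rationed by lottery. The usual design draws one random order of the students and applies it at all schools~\cite{APR09}. In the absence of other priorities, deferred acceptance~\cite{GS62} then coincides with random serial dictatorship~\cite{AS98}: students take turns, and each takes her favorite school that still has room. The mechanism is strategy-proof, it treats students with the same ranking alike, and every assignment it produces is Pareto efficient.

Students, however, evaluate the mechanism before the lottery is drawn, and at that point it can be inefficient. They may all gain by trading chances at different schools~\cite{BM01}, especially when they agree on the ranking of schools but differ in how much they care~\cite{ACY11}. Some loss is unavoidable, since no strategy-proof mechanism that treats equals equally is always efficient ex ante~\cite{Zhou90}. The relevant question is thus how large the loss can be.

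Immorlica, Lucier, Weyl, and Mollner~\cite{ILWM17} proposed a measure that avoids comparing utilities across students: the largest factor by which some other random assignment raises the expected utility of \emph{all} students. Their examples show that this factor can grow logarithmically, both for random serial dictatorship and for the probabilistic serial mechanism. Garg, Tao, and V\'egh~\cite{GTV25} proved a matching upper bound of $\ln n+O(1)$ for probabilistic serial, which is not strategy-proof. Their result does not transfer to random serial dictatorship, since the two mechanisms give different assignments in finite markets. We are not aware of any logarithmic upper bound for the mechanism that districts actually use.

In this work, we determine the worst-case loss of the single lottery up to an additive constant. Let $n$ be the number of students, let $q$ be the smallest capacity, and let $r=n/q$. We show the following results:
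\begin{itemize}
\item For any alternative random assignment, the factor by which a student gains over the single lottery is at most $\ln r+2$ on average over students (Theorem~\ref{thm:average}).

\item The loss in Pareto efficiency and the loss in Nash welfare are both at most $\ln r-\ln\ln r+O(1)$ (Theorem~\ref{thm:nash}).

\item Every mechanism that uses only rankings and treats equals equally has a worst-case loss of at least this bound minus $4.5$, whether or not it is strategy-proof (Theorem~\ref{thm:lower}).

\item The upper bounds hold with $r=n$ under an arbitrary matroid constraint, such as nested caps on the enrollment of groups of schools (Proposition~\ref{prop:matroid}).

\item If schools draw independent lotteries, one student can value the chances of another $(1-o(1))\,n/2$ times as much as her own, and this is the worst possible (Theorem~\ref{thm:envy}).
\end{itemize}
The upper bounds have short proofs, based on the time at which each school fills. A student can gain a large factor only through schools that tend to fill early. In every draw of the lottery, few seats belong to such schools, because each student takes only one seat. These results have two implications for the design of lotteries:
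\begin{itemize}
\item In the worst case, essentially all of the loss of the single lottery comes from collecting rankings rather than preference intensities. Giving up strategy-proofness while still collecting only rankings does not reduce it appreciably.

\item Independent lotteries may appear fairer, since a bad draw at one school says nothing about the next. Measured by ex-ante envy, their worst case is far less fair than that of the single lottery.
\end{itemize}

\section{Related work}

\paragraph{Approximate efficiency.}
The measure of Pareto loss is due to~\cite{ILWM17}. The closest prior result is that of Garg, Tao, and V\'egh~\cite{GTV25}, who bound the Pareto loss of probabilistic serial by way of its Nash welfare, also under submodular constraints. We take the same route through Nash welfare. Mechanisms that elicit intensities are studied in~\cite{HZ79,ACGH20}.

\paragraph{Random serial dictatorship.}
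Its loss in utilitarian welfare with normalized valuations is $\Theta(\sqrt n)$~\cite{FFZ14}. Bhalgat, Chakrabarty, and Khanna~\cite{BCK11} show that, against any fixed matching, about half of the students do at least as well in expectation. Our comparison between lottery orders with and without a given student is of the kind used in their analysis. Basteck and Ehlers~\cite{BE25} show that, with equally many students and unit-capacity schools, no strategy-proof and boundedly invariant mechanism dominates the single lottery. Connor et al.~\cite{C26} show that it is $\sqrt2$-envy-free.

\paragraph{Design of school lotteries.}
Single and independent lotteries have mostly been compared through the distribution of ranks in random or large markets~\cite{APR09,AN20,Arn23}. Our construction for independent lotteries exploits the fact that one extra applicant can drastically change the outcome in a balanced market~\cite{AKL17}. Naghizadeh and Wang~\cite{NW26} compare revealed and hidden lotteries when students apply to one school. We use a technique that appears in their analysis: bounding a student's utility by her chance at a single school, and then counting how many schools the preceding students can fill.

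\section{Problem formulation}

There are $n$ students and a finite set $C$ of schools. School $c$ has $q_c$ seats, with $\sum_c q_c\ge n$. The option of remaining unassigned can be included as a school with $n$ seats. We write $q=\min_c q_c$ and $r=n/q$. We assume $1\le q<n$, as otherwise everyone receives her first choice.

Student $i$ has a strict ranking of the schools and valuations $v_{ic}\ge0$. The valuations are weakly decreasing along her ranking and not all zero. A \emph{random assignment} is a nonnegative matrix $x$ with $\sum_c x_{ic}=1$ for all $i$ and $\sum_i x_{ic}\le q_c$ for all $c$. Its row $x_i$ lists the chances of student $i$. Her expected utility from a row $p$ is $u_i(p)=\sum_c v_{ic}p_c$.

\subsection{Mechanisms}

An \emph{ordinal mechanism} maps the rankings to a random assignment. It \emph{treats equals equally} if students with the same ranking receive the same row. We study two such mechanisms.

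Under the \emph{single lottery}, students are put in a uniformly random order, and each in turn takes her best school with a free seat. Under \emph{independent lotteries}, every school draws its own uniformly random priority order, and students are assigned by student-proposing deferred acceptance.

\subsection{Measures of efficiency and envy}

We compare a random assignment $x$ with every alternative random assignment $y$. The \emph{Pareto loss}, the \emph{Nash loss}, and the \emph{average gain} are
\[
\PL(x)=\sup_y\min_i\frac{u_i(y_i)}{u_i(x_i)},\qquad
\NL(x)=\sup_y\Big(\prod_i\frac{u_i(y_i)}{u_i(x_i)}\Big)^{1/n},\qquad
\AG(x)=\sup_y\frac1n\sum_i\frac{u_i(y_i)}{u_i(x_i)}.
\]
We take $\NL(x)=\AG(x)=\infty$ if some $u_i(x_i)$ is zero, which never happens under the two lotteries. Comparing the minimum, geometric mean, and arithmetic mean gives
\[
1\le\PL(x)\le\NL(x)\le\AG(x).
\]
The \emph{envy ratio} is $\ER(x)=\max_{i,j}u_i(x_j)/u_i(x_i)$. None of these quantities changes when the valuations of a student are rescaled.

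\subsection{Illustrative example}

\begin{example}\label{ex}
Consider three students and three schools $a,b,z$ with one seat each.

\textbf{Efficiency.} Suppose that everyone ranks $a\succ b\succ z$. Student $1$ has valuations $(1,0,0)$, and students $2$ and $3$ have valuations $(1,1,0)$. The single lottery gives each student each school with probability $1/3$. The alternative
\[
y_1=\big(\tfrac25,0,\tfrac35\big),\qquad y_2=y_3=\big(\tfrac3{10},\tfrac12,\tfrac15\big)
\]
multiplies the utility of every student by $6/5$.

\textbf{Envy.} Suppose instead that the rankings are
\[
1:\ a\succ z\succ b,\qquad 2:\ a\succ b\succ z,\qquad 3:\ b\succ a\succ z.
\]
Under the single lottery, students $1$ and $2$ each receive school $a$ with probability $1/2$. Under independent lotteries, these probabilities are $5/12$ and $1/2$. The derivations are in Appendix~\ref{app:example}.
\end{example}

In the first part, student $1$ needs only a small extra chance at the scarce school to gain a given factor, and she can compensate the others with a school she does not value. In the second part, student $1$ is harmed by her own success. If she beats student $2$ at school $a$, then student $2$ may displace student $3$, who gets a fresh draw at $a$. The next section determines how far each effect can go.

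\section{Theoretical results}

We first bound the loss of the single lottery (Section~\ref{sec:upper}), and show that the bounds are essentially the best possible for ordinal mechanisms (Section~\ref{sec:lower}). We then turn to general constraints (Section~\ref{sec:matroid}) and to independent lotteries (Section~\ref{sec:envy}). We write $H_k=\sum_{t=1}^k1/t$.

\subsection{Efficiency of the single lottery}\label{sec:upper}

\subsubsection{Average gain}

We start with the largest of the three measures.

\begin{theorem}\label{thm:average}
For any rankings, valuations, and capacities, the random assignment $x$ of the single lottery satisfies
\[
\AG(x)\le\ln r+1+\frac1q\le\ln r+2.
\]
\end{theorem}

The proof is in Appendix~\ref{app:average}. To outline it, suppose that a school is still open at a student's turn with probability $b$. She then does at least as well as that school with probability at least $b$. Hence, a seat there raises her utility by a factor of at most $1/b$, and we can treat $1/b$ as the price of the seat. Roughly speaking, a school that fills at turn $t$ has price $n/t$. At most $t$ seats belong to schools that are full by turn $t$, so the prices of all seats add up to a harmonic sum.

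Two points need care. First, the probability $b$ depends on the student, because her own choice affects when schools fill. We remove this dependence by shifting time by one turn. Second, the filling times are random. Since the price is convex in the filling time, it suffices to count seats separately in each draw of the lottery.

The theorem also limits what any group of students can gain. For every $g>0$, an alternative assignment can multiply the utilities of at most $n(\ln r+2)/g$ students by $g$ or more.

\subsubsection{Pareto loss and Nash loss}

The other two measures admit a smaller bound. For $r\ge1$, let $\gamma(r)$ be the unique positive solution of
\begin{equation}\label{eq:gamma}
\gamma+\ln\gamma=\ln r-1.
\end{equation}
As $r\to\infty$, we have $\gamma(r)=\ln r-\ln\ln r+O(1)$.

\begin{theorem}\label{thm:nash}
For any rankings, valuations, and capacities, the random assignment $x$ of the single lottery satisfies
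\[
\PL(x)\le\NL(x)\le\gamma(r)+\tfrac92.
\]
\end{theorem}

The proof is in Appendix~\ref{app:nash}. The saving of $\ln\ln r$ arises because each student receives only one seat. A school that is open to her with probability above $1/g$ cannot help her gain a factor of $g$. Such schools can therefore be left out of the harmonic sum.

\subsection{Optimality among ordinal mechanisms}\label{sec:lower}

We next show that a mechanism that sees only rankings cannot do much better.

\begin{theorem}\label{thm:lower}
Let $r\ge8$ and $q\ge1$ be integers. Consider $n=rq$ students with the same ranking of $r$ schools, each of capacity $q$. Let $x$ be the output of any ordinal mechanism.
\begin{enumerate}[label=(\alph*)]
\item There are valuations for which $\AG(x)\ge H_r$.
\item There are valuations for which $\NL(x)\ge\gamma(r)$.
\item If the mechanism treats equals equally, there are valuations for which $\PL(x)\ge\gamma(r)$.
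\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. It uses valuations that are flat on a prefix of the ranking, in the spirit of the logarithmic examples in~\cite{ILWM17,NW26}. We choose the number of students with each prefix so as to obtain the second-order term. Equal treatment is needed in part (c), since a dictatorship with a fixed order is Pareto efficient.

Together, Theorems~\ref{thm:average}--\ref{thm:lower} determine the worst case of the single lottery up to an additive constant under all three measures. It is $\ln r+O(1)$ for the average gain, and $\ln r-\ln\ln r+O(1)$ for the Pareto and Nash losses.

\subsection{General constraints}\label{sec:matroid}

Districts may also cap the total enrollment of groups of schools. To cover such constraints, let students rank individual seats, and let the feasible sets of occupied seats be the independent sets of a loopless matroid of rank at least $n$. Random assignments are now the marginals of lotteries over feasible assignments. Under the single lottery, each student takes her best unoccupied seat that keeps the occupied set independent.

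\begin{proposition}\label{prop:matroid}
Under any such matroid constraint, with $n\ge2$, the single lottery satisfies
\[
\AG(x)\le\ln n+2\qquad\text{and}\qquad \PL(x)\le\NL(x)\le\gamma(n)+\tfrac92.
\]
\end{proposition}

The proof is in Appendix~\ref{app:matroid}. The seats spanned by earlier choices take the place of the full schools.

\subsection{Envy under independent lotteries}\label{sec:envy}

Finally, we consider $n$ students and $n$ schools with one seat each. Here the envy ratio of the single lottery is at most $\sqrt2$~\cite{C26}. Independent lotteries admit no constant bound.

\begin{theorem}\label{thm:envy}
Consider $n\ge2$ students and $n$ schools of capacity one. Let $x$ be the random assignment of independent lotteries.
\begin{enumerate}[label=(\alph*)]
\item For all rankings and valuations, $\ER(x)\le n/2$.
\item There are rankings and valuations for which $\ER(x)\ge\big(1-O(n^{-1/2})\big)\,n/2$.
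\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:envy}. Part (a) follows from showing that each student receives one of her top $k$ schools with probability at least $k/n$. Part (b) enlarges Example~\ref{ex}. Two students compete for a school. If the first loses, she leaves for a school that nobody else wants, and the competition ends. If the second loses, she enters an exactly balanced market and displaces almost all of its students from their first choices. Each of them then gets a fresh draw at the contested school. The second student thus has to beat one rival, while the first has to beat nearly $n$.

\section{Conclusion and discussion}

We have shown that the ex-ante loss of the single lottery is logarithmic, and have determined it up to an additive constant. Up to that constant, the worst case already occurs when all students have the same ranking. In that case, rankings carry no information that any mechanism could use. We have also shown that independent lotteries can create envy that grows linearly with the size of the market.

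These are worst-case statements, and they do not predict the loss in a particular district. They do show that the guarantee depends on the number of students only through the ratio $n/q$. Enlarging all schools in proportion to the student population leaves it unchanged.

\paragraph{Open problems.}
We do not determine the additive constants in Theorems~\ref{thm:average} and~\ref{thm:nash}, or whether the single lottery is exactly optimal among ordinal mechanisms. Our model also omits coarse priorities, such as those for siblings or nearby residents. With priorities, the benchmark would have to be restricted to assignments that respect them. Finally, it would be useful to know how quickly the envy under independent lotteries falls as capacities grow.

\appendix

\section{Notation and preliminaries}

An \emph{upper set} of student $i$ consists of her top $k$ schools for some $k\ge1$. For a row $p$, we write $p(S)=\sum_{c\in S}p_c$. Since her valuations are nonnegative and weakly decreasing along her ranking, they are a nonnegative combination of the indicators of her upper sets. Hence, if $p(S)>0$ for all her upper sets $S$, then every row $p'$ satisfies
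\begin{equation}\label{eq:layers}
\frac{u_i(p')}{u_i(p)}\le\max_{S}\frac{p'(S)}{p(S)},
\end{equation}
where the maximum is over her upper sets.

\subsection{Single lottery}\label{app:single}

Let $a_{ic}$ be the probability that school $c$ has a free seat at the turn of student $i$. Let $T_c$ be the turn at which the last seat of $c$ is taken, with $T_c=\infty$ if the school never fills. Define
\[
\tau_c=\max\big\{q,\ \min\{T_c-1,\,n\}\big\}
\qquad\text{and}\qquad
b_c=\frac{\E[\tau_c]}{n}.
\]
The following lemma gives a lower bound on $a_{ic}$ that is common to all students.

\begin{lemma}\label{lem:avail}
For every student $i$ and school $c$, we have $a_{ic}\ge b_c$.
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:avail}.}
The proof has two steps.

\emph{Step 1: Deleting a student from a sequence of choosers weakly increases the final number of free seats at every school.}
Let $R$ and $R'$ be the vectors of free seats with and without the deleted student. Immediately after her turn, $R'\ge R$. Suppose that $R'\ge R$ before a later student chooses, and that she picks $c$ under $R$ and $c'$ under $R'$. If $c'=c$, the inequality is preserved. Otherwise she prefers $c'$ to $c$, since $c$ is also available under $R'$. This forces $R_{c'}=0$, so $R'_{c'}-1\ge0=R_{c'}$. The inequality is again preserved.

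\emph{Step 2: Comparing the turn of student $i$ with the filling time.}
Student $i$ is in each position $t\in\{1,\dots,n\}$ with probability $1/n$. Given $t$, her predecessors form a uniformly random sequence of $t-1$ distinct other students. If $t\le q$, every school still has a free seat.

For $t>q$, generate her predecessors as follows. Draw a uniformly random sequence of $t$ distinct students from all $n$. Delete $i$ if she appears, and otherwise delete the last student. By symmetry among the other students, the result has the required distribution. By Step 1, school $c$ has a free seat after the shorter sequence whenever it has one after the longer sequence. The latter event has probability $\Prob(T_c>t)$. Therefore,
\[
n\,a_{ic}\ \ge\ q+\sum_{t=q+1}^n\Prob(T_c>t)\ =\ \E[\tau_c],
\]
which proves the lemma.\hfill$\square$

\medskip
Now fix an alternative random assignment $y$, and let $w_c=\sum_i y_{ic}$. Then $w_c\le q_c$ and $\sum_c w_c=n$. The next lemma bounds how much of this weight can lie on schools with small $b_c$.

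\begin{lemma}\label{lem:pack}
For every convex nonincreasing function $\psi:(0,\infty)\to[0,\infty)$, we have
\[
\sum_c w_c\,\psi(b_c)\le(q+1)\,\psi(1/r)+n\int_{1/r}^1\psi(b)\,db.
\]
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:pack}.}
By Jensen's inequality, $\psi(b_c)\le\E[\psi(\tau_c/n)]$. It thus suffices to bound $\sum_c w_c\psi(\tau_c/n)$ for each order of the students.

Fix the order. The schools that are full after $t$ turns have at most $t$ seats in total, so
\begin{equation}\label{eq:count}
\sum_{c:\,T_c\le t}w_c\le t\qquad\text{for }1\le t\le n.
\end{equation}
Each $\tau_c$ is an integer between $q$ and $n$. For $q\le t\le n-1$, the condition $\tau_c\le t$ implies $T_c\le t+1$. Hence, the schools with $\tau_c\le t$ have total weight at most $t+1$.

Compare this with the measure that puts weight $q+1$ on $q$ and weight $1$ on each of $q+1,\dots,n-1$. It has total weight $n$, and its cumulative weight up to $t$ is exactly $t+1$. Since $\psi$ is nonincreasing, we obtain
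\[
\sum_c w_c\,\psi\Big(\frac{\tau_c}{n}\Big)
\le(q+1)\,\psi\Big(\frac qn\Big)+\sum_{t=q+1}^{n-1}\psi\Big(\frac tn\Big)
\le(q+1)\,\psi\Big(\frac1r\Big)+n\int_{1/r}^1\psi(b)\,db,
\]
which proves the lemma.\hfill$\square$

\medskip
Let $x$ be the random assignment of the single lottery. For each student $i$, let
\[
g_i=\max_S\frac{y_i(S)}{x_i(S)},
\]
where the maximum is over her upper sets. Taking $S=C$ shows that $g_i\ge1$. By~\eqref{eq:layers}, we have $u_i(y_i)/u_i(x_i)\le g_i$.

\begin{lemma}\label{lem:gain}
For every student $i$, we have
\[
g_i\le\sum_{c:\,b_c\le1/g_i}\frac{y_{ic}}{b_c}.
\]
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:gain}.}
Let $S$ attain the maximum in the definition of $g_i$, and let $c\in S$. If $c$ has a free seat at the turn of student $i$, she takes $c$ or a better school, and so receives a school in $S$. By Lemma~\ref{lem:avail},
\[
b_c\le a_{ic}\le x_i(S)=\frac{y_i(S)}{g_i}\le\frac1{g_i}.
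\]
Thus $g_i=\sum_{c\in S}y_{ic}/x_i(S)\le\sum_{c\in S}y_{ic}/b_c$, and every $c\in S$ satisfies $b_c\le1/g_i$.\hfill$\square$

\subsection{Deferred acceptance}

We use three standard facts about one-to-one markets with strict preferences and priorities~\cite[Chapter~2]{RS90}.
\begin{enumerate}[label=(F\arabic*)]
\item Deferred acceptance returns the stable matching that is best for the proposing side, whatever the order of the proposals.
\item All stable matchings match the same set of students.
\item Adding schools to a market leaves every student weakly better off in the student-optimal stable matching.
\end{enumerate}
We also use the principle of deferred decisions~\cite{Knuth76}: a random priority need not be drawn until the algorithm consults it.

\section{Derivations for Example~\ref{ex}}\label{app:example}

\paragraph{Efficiency.}
The utilities are $(1/3,2/3,2/3)$ under the single lottery and $(2/5,4/5,4/5)$ under $y$. Every row and column of $y$ sums to one.

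\paragraph{Envy.}
Under the single lottery, school $a$ goes to whichever of students $1$ and $2$ comes first. Indeed, student $3$ would take $a$ only after $b$ is gone, and by then $a$ is gone too.

Under independent lotteries, if student $2$ beats student $1$ at $a$, then student $1$ takes $z$ and the algorithm ends. Student $2$ thus receives $a$ with probability $1/2$. Otherwise she applies to $b$. If she loses there, student $3$ never applies to $a$. If she wins, student $3$ applies to $a$, and student $1$ keeps it only by having the highest of the three priorities. Student $1$ therefore receives $a$ with probability $\frac12\cdot\frac12+\frac12\cdot\frac13=\frac5{12}$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:average}}\label{app:average}

Fix $y$. We sum Lemma~\ref{lem:gain} over the students, and apply Lemma~\ref{lem:pack} with $\psi(b)=1/b$:
\[
\sum_i\frac{u_i(y_i)}{u_i(x_i)}\le\sum_i g_i\le\sum_c\frac{w_c}{b_c}
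\le(q+1)r+n\ln r=n\Big(1+\frac1q+\ln r\Big).
\]
Dividing by $n$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:nash}}\label{app:nash}

Fix $y$. We first bound the total gain of the students whose gain is large, and then pass to the geometric mean.

\paragraph{Step 1: Bounding the large gains.}
We show that for every $0<g\le r$,
\begin{equation}\label{eq:tail}
\sum_{i:\,g_i\ge g}g_i\le n\Big(\ln\frac rg+\frac52\Big).
\end{equation}
Define
\[
\psi(b)=\begin{cases}
1/b&\text{if }b\le1/g,\\
2g-g^2b&\text{if }1/g\le b\le2/g,\\
0&\text{if }b\ge2/g.
\end{cases}
\]
This function follows $1/b$, then its tangent at $1/g$, and then zero. It is therefore convex, nonincreasing, and nonnegative. Since $1/r\le1/g$, we have
\[
\psi(1/r)=r\qquad\text{and}\qquad\int_{1/r}^\infty\psi(b)\,db=\ln\frac rg+\frac12.
\]
If $g_i\ge g$, the sum in Lemma~\ref{lem:gain} involves only schools with $b_c\le1/g$, and for these $1/b_c=\psi(b_c)$. By Lemma~\ref{lem:pack},
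\[
\sum_{i:\,g_i\ge g}g_i\le\sum_c w_c\,\psi(b_c)\le(q+1)r+n\Big(\ln\frac rg+\frac12\Big).
\]
As $(q+1)r\le2n$, this proves~\eqref{eq:tail}.

\paragraph{Step 2: Bounding the geometric mean.}
Let $\Gamma>0$ solve $\Gamma+\ln\Gamma=\ln r+7/2$, and set $g=\Gamma/e$. The function $z+\ln z$ is increasing. At $z=er$ its value is $er+1+\ln r>\ln r+7/2$, so $\Gamma<er$ and $g<r$. Moreover, $\ln(r/g)+5/2=\Gamma$. Thus~\eqref{eq:tail} reads
\[
\sum_{i:\,g_i\ge g}g_i\le n\Gamma.
\]
If $g_i<g$, then $\ln(g_i/\Gamma)<-1$. For the remaining students, we use $\ln(g_i/\Gamma)\le g_i/\Gamma-1$. Summing over all students gives
\[
\sum_i\ln\frac{g_i}{\Gamma}\le\frac1\Gamma\sum_{i:\,g_i\ge g}g_i-n\le0.
\]
Since $y$ was arbitrary, $\NL(x)\le\Gamma$. Finally, comparing the definition of $\Gamma$ with~\eqref{eq:gamma} shows that $\Gamma>\gamma(r)$ and
\[
\Gamma-\gamma(r)=\frac92-\ln\frac{\Gamma}{\gamma(r)}<\frac92.
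\]

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Number the schools $1,\dots,r$ along the common ranking. A student of \emph{type $k$} has valuation $1$ for schools $1,\dots,k$ and $0$ for the others. All types have the same ranking, so $x$ does not depend on the types. Since every seat is filled,
\begin{equation}\label{eq:mean}
\frac1n\sum_i x_i(\{1,\dots,k\})=\frac{qk}{n}=\frac kr.
\end{equation}
In each part, we fix a list of $n$ types and distribute it among the students by a uniformly random permutation. By~\eqref{eq:mean}, the student who receives a given entry of type $k$ has utility $k/r$ on average. If some permutation gives a student utility zero, parts (a) and (b) hold trivially. We assume that this does not happen.

\paragraph{Part (a).}
Take $q$ entries of each type, and let $y$ assign each student of type $k$ to school $k$. Every student has utility $1$ under $y$. By the convexity of $1/z$, an entry of type $k$ has an expected gain of at least $r/k$. The expected average gain is thus at least $\frac1r\sum_{k=1}^r r/k=H_r$. Some permutation attains at least this value.

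\paragraph{Parts (b) and (c).}
Write $\gamma=\gamma(r)$. Since $r\ge8>e^2$, we have $\gamma\ge1$. Also $\gamma\le r$, so $K=\lfloor r/\gamma\rfloor$ lies between $1$ and $r$. For $k\le K$, let $n_k=\lfloor n/(\gamma k)\rfloor$. By~\eqref{eq:gamma},
\[
H_K\ge\ln(K+1)\ge\ln(r/\gamma)=\gamma+1.
\]
Using $K\le n/\gamma$, we obtain
\[
\sum_{k=1}^K n_k\ge\frac n\gamma H_K-K\ge\frac n\gamma(H_K-1)\ge n.
\]
We can therefore choose a list of $n$ types from $\{1,\dots,K\}$ with at most $n_k$ entries of type $k$.

Let $y$ give each student of type $k$ school $k$ with probability $\gamma k/r\le1$. This uses at most $n_k\gamma k/r\le q$ seats of school $k$. The total capacity is $n$, so the rows can be completed using the remaining seats. A student of type $k$ then has utility at least $\gamma k/r$.

If the mechanism treats equals equally, her utility under $x$ is exactly $k/r$, which proves part (c). For any mechanism, the concavity of the logarithm shows that her expected log utility under $x$ is at most $\ln(k/r)$. Hence, some permutation satisfies
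\[
\sum_i\ln\frac{u_i(y_i)}{u_i(x_i)}\ge n\ln\gamma,
\]
which proves part (b).

\subsection{Proof of Proposition~\ref{prop:matroid}}\label{app:matroid}

Treat each seat as a school and set $q=1$. A seat is available if it is not spanned by the seats already chosen. Let $T_c$ be the turn at which seat $c$ becomes spanned. The arguments in Appendix~\ref{app:single} use the form of the constraints in only three places, which we verify in turn.

\paragraph{The first turn.}
The matroid has no loops, so every seat is available to the first student.

\paragraph{Deleting a student.}
Let $Z$ and $Z'$ be the chosen sets with and without the deleted student. Immediately after her turn, $\operatorname{span}(Z')\subseteq\operatorname{span}(Z)$. Suppose that this inclusion holds when a later student picks $c$ given $Z$, and $c'$ given $Z'$. If $c'\notin\operatorname{span}(Z)$, then $c'$ is also her best seat outside $\operatorname{span}(Z)$, so $c'=c$. Thus $c'\in\operatorname{span}(Z\cup\{c\})$ in all cases, and the inclusion is preserved. This replaces Step 1 of Lemma~\ref{lem:avail}.

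\paragraph{Counting seats.}
The seats spanned after $t$ turns form a set of rank $t$. Every feasible assignment occupies at most $t$ of them. Taking expectations over the lottery that defines $y$ gives~\eqref{eq:count}.

\medskip
Lemmas~\ref{lem:avail}--\ref{lem:gain} therefore hold with $q=1$ and $r=n$, and the proofs of Theorems~\ref{thm:average} and~\ref{thm:nash} apply unchanged.

\subsection{Proof of Theorem~\ref{thm:envy}}\label{app:envy}

We prove the two parts separately.

\subsubsection{Proof of part (a)}

We use the following lemma, a short consequence of classical facts for which we claim no novelty.

\begin{lemma}\label{lem:division}
Under independent lotteries, $x_i(S)\ge|S|/n$ for every student $i$ and each of her upper sets $S$.
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:division}.}
Consider the market that contains all students and only the schools in $S$. If student $i$ is matched in this market, then by (F3) she receives a weakly better school in the full market. That school lies in $S$. It thus suffices to show that she is matched in the smaller market with probability $|S|/n$.

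By (F2), we may run school-proposing deferred acceptance. With deferred decisions, each proposal goes to a uniformly random student to whom that school has not yet proposed. These candidates include every student who has received no proposal at all. Hence, each newly reached student is uniformly distributed among those not reached before. A student who has received a proposal stays matched, so exactly $|S|$ students are reached. They form a uniformly random subset of that size.\hfill$\square$

\medskip
Consider students $i\ne j$ and an upper set $S$ of $i$. If $|S|\ge2$, then $x_j(S)\le1\le\frac n2x_i(S)$ by Lemma~\ref{lem:division}. If $S=\{a\}$, then student $i$ always applies to $a$. Student $j$ can receive $a$ only if her priority there is higher than that of $i$. Hence, $x_j(S)\le\frac12\le\frac n2x_i(S)$. Inequality~\eqref{eq:layers} now gives $\ER(x)\le n/2$.

\subsubsection{Proof of part (b)}

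It suffices to consider large $n$. Let $m=n-2$. The schools are $a,z,b_1,\dots,b_m$, and the students are $s,s',1,\dots,m$. Their rankings are
\begin{align*}
s&:\quad a\succ z\succ b_1\succ\cdots\succ b_m,\\
s'&:\quad a\succ b_1\succ\cdots\succ b_m\succ z,\\
k&:\quad b_k\succ a\succ(\text{the other schools }b_\ell\text{, by increasing index})\succ z\qquad\text{for }1\le k\le m.
\end{align*}
Student $s$ has valuation $1$ for $a$ and $0$ for the other schools. The other valuations are arbitrary.

If $s'$ has a higher priority than $s$ at $a$, then $s$ moves to $z$ and nobody else is rejected. Therefore,
\begin{equation}\label{eq:half}
\ER(x)\ge\frac{x_{s'a}}{x_{sa}}\ge\frac{1}{2\,x_{sa}}.
\end{equation}
It remains to bound $x_{sa}$.

\paragraph{Step 1: Reducing to an auxiliary market.}
Delete student $s$ and school $a$, and keep all other rankings and priorities. Let $L$ be the set of students $k\in\{1,\dots,m\}$ who receive $b_k$ in this auxiliary market. The set $L$ is independent of the lottery at $a$.

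Suppose that $s$ receives $a$ in the full market. By (F1), we may let her apply first. Every other application to $a$ is then rejected immediately. Omitting these applications leaves a valid run of deferred acceptance in the auxiliary market, so the other students obtain the same schools in both markets. In particular, each student $k\notin L$ is rejected by $b_k$ and then applies to $a$. Student $s'$ applies to $a$ as well. Thus $s$ has the highest priority at $a$ within a set of $n-|L|$ students that is determined by the other lotteries. It follows that
\begin{equation}\label{eq:aux}
x_{sa}\le\E\Big[\frac1{n-|L|}\Big].
\end{equation}

\paragraph{Step 2: Showing that $L$ is small.}
In the auxiliary market, call an application to $b_k$ \emph{outside} if it does not come from student $k$. Fix a rule for the order of applications, and generate priorities by deferred decisions. At school $b_k$, student $k$ gets the score $U_{k,0}$ and the $j$-th outside applicant gets the score $U_{k,j}$. All scores are independent and uniform on $[0,1]$, and a higher score means a higher priority.

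Let $E_{k,t}$ be the event that $U_{k,0}>U_{k,j}$ for all $1\le j\le t$. It has probability $1/(t+1)$, and these events are independent across $k$. If $k\in L$ and $b_k$ receives at least $t$ outside applications, then $E_{k,t}$ holds.

The auxiliary market has $m+1$ students and $m+1$ schools, so every school is filled. We make two observations.
\begin{enumerate}[label=(\roman*)]
\item The student who receives $z$ is not in $L$ and has applied to every $b_k$. Hence, $k\in L$ implies $E_{k,1}$.
\item If $k\notin L$, then the student who receives $b_k$ is neither student $k$ nor a member of $L$. She has applied to every $b_\ell$ with $\ell<k$, and for $\ell\in L$ this is an outside application. Different schools $b_k$ give different such students.
\end{enumerate}
Let $t=\lceil\sqrt n\,\rceil$, and let $B$ consist of the last $4t$ indices in $\{1,\dots,m\}$. By Hoeffding's inequality, with probability at least $1-e^{-t/2}$, the event $E_{k,1}$ fails for at least $t$ indices $k\in B$. By (i), these indices lie outside $L$. By (ii), every $\ell\in L\setminus B$ then has at least $t$ outside applications at $b_\ell$, so $E_{\ell,t}$ holds.

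Let $X$ be the number of indices $\ell$ for which $E_{\ell,t}$ holds. It is binomial with mean $m/(t+1)\le t$, so
\[
\Prob(X\ge3t)\le e^{-3t}\,\E[e^X]\le e^{(e-1)t-3t}\le e^{-t}.
\]
Consequently, $|L|\le|B|+X\le7t$ with probability at least $1-2e^{-t/2}$.

\paragraph{Step 3: Bounding the envy ratio.}
We always have $n-|L|\ge2$. By~\eqref{eq:aux} and Step 2,
\[
x_{sa}\le\frac1{n-7t}+e^{-t/2}=\frac{1+O(n^{-1/2})}{n}.
\]
Substituting this into~\eqref{eq:half} gives $\ER(x)\ge\big(1-O(n^{-1/2})\big)\,n/2$, which completes the proof.

\end{document}
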